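\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Pic}{\mathbf{Pic}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
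\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\title[Abelian varieties and sums of cyclic algebras]{Torsors under a fixed abelian variety: splitting sums of cyclic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be an elliptic curve over an algebraically closed field $k$ and let $F/k$ be a perfect field. Mackall and Rekuski proved that the Brauer classes over $F$ which are split by an $E_F$-torsor are the cyclic ones. We strengthen this theorem in three ways.

First, we allow every field $F/k$ and every abelian variety $A/k$: the classes split by an $A_F$-torsor are the sums of $\dim A$ cyclic classes. In particular, the torsors under any one supersingular elliptic curve split all $p$-algebras.

Second, we control the degree. If $A$ is principally polarized of dimension $g$, then the image of the level-$n$ obstruction map is the set of sums of $g$ cyclic algebras of degree $n$, also when the characteristic divides $n$.

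Third, we replace the assumption that $k$ is algebraically closed by a necessary and sufficient condition. We do this for abelian varieties over perfect fields and, one degree at a time, for elliptic curves over all fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which Brauer classes can be split by a torsor under a given abelian variety? If the abelian variety is allowed to vary, then every class can be split, by a theorem of Ho and Lieblich \cite{HL}. Clark and Saltman asked whether elliptic curves are already enough. This is true for classes of index at most $5$, by de Jong and Ho \cite{dJH}, and over number fields, by Antieau, Auel and Scavia \cite{AAS}. Reichstein and Scavia \cite{RS} showed that it is false in general.

For a fixed elliptic curve $E$ over a general field there are two main results. Antieau and Auel \cite[Theorem C]{AA}, building on \cite{ON,CS}, proved that $E$-torsors split all cyclic algebras of degree $n$ provided that $E[n]\cong\Z/n\Z\times\mu_n$. Mackall and Rekuski \cite[Theorem B]{MR} proved that if $E$ is defined over an algebraically closed field $k$, and if $F/k$ is \emph{perfect}, then a class in $\Br(F)$ is split by an $E_F$-torsor if and only if it is cyclic. In characteristic $p$, perfectness removes all of the $p$-torsion from $\Br(F)$. When $E$ is ordinary, the $p$-torsion over an imperfect field can be reached by the theorem of Antieau and Auel, see \cite[Example IV]{AA}. A supersingular curve has no level-$p$ structure over any field, and neither result says which $p$-algebras its torsors split.

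Our first theorem removes the assumption on $F$ and holds in every dimension.

\begin{thmx}[Theorem \ref{thm:split}]\label{A}
Let $A$ be an abelian variety of dimension $g\geq1$ over an algebraically closed field $k$, and let $F/k$ be any field extension. A class in $\Br(F)$ is split by an $A_F$-torsor if and only if it is a sum of $g$ cyclic classes.
\end{thmx}

Here the zero class counts as cyclic. Thus the answer depends on $A$ only through its dimension: it does not see the $p$-rank, the endomorphisms, or the polarizations of $A$.

One can also say which algebras, and not only which Brauer classes, come from a given polarization. An ample line bundle $\cL$ on $A$ has an obstruction map $\Delta_{\cL}$. Its image consists of the classes of those Severi--Brauer varieties which receive a twisted form of the map $A\dashrightarrow\mathbb{P}(\HH^0(A,\cL))$ from an $A$-torsor.

\begin{thmx}[Theorem \ref{thm:degree}]\label{B}
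Let $A$, $k$ and $F$ be as in Theorem \ref{A}. Let $\cM$ be a line bundle on $A$ defining a separable polarization of type $(\delta_1,\dots,\delta_g)$, and let $n\geq1$ be any integer. Then the image of $\Delta_{\cM^{\otimes n}}$ over $F$ is the set of classes of tensor products of $g$ cyclic algebras of degrees $n\delta_1,\dots,n\delta_g$.
\end{thmx}

For an elliptic curve $E/k$ and an $F$-algebra $B$ of degree $n\geq3$, this says that $\mathrm{SB}(B)$ contains an $E_F$-torsor as a geometrically elliptic normal curve if and only if $B$ is cyclic. The case where $n$ is invertible in $k$ follows from \cite[Corollary 3.9]{MR}.

The remaining hypothesis in Theorem \ref{A} is the one on $k$. We find what it should be.

\begin{thmx}[Theorems \ref{thm:split} and \ref{thm:converse}]\label{C}
Let $A$ be an abelian variety of dimension $g\geq1$ over a perfect field $k$. The conclusion of Theorem \ref{A} holds for all $F/k$ if and only if there is an isomorphism of Galois modules
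\[T_\ell A\cong\Z_\ell^{\,g}\oplus\Z_\ell(1)^g\]
for every prime $\ell\neq\mathrm{char}(k)$. If $\mathrm{char}(k)=p>0$ then, with no condition on $A$, every $p$-primary Brauer class over every field $F/k$ is split by an $A_F$-torsor.
\end{thmx}

For elliptic curves we can treat all base fields, and each degree separately. A condition at $p$ now appears.

\begin{thmx}[Theorem \ref{thm:elliptic}]\label{D}
Let $E$ be an elliptic curve over an arbitrary field $k$ and let $n\geq2$. Write $n=mp^r$, where $p=\mathrm{char}(k)$ and $p\nmid m$ (in characteristic zero, put $m=n$ and $p^r=1$). The following are equivalent:
\begin{enumerate}
\item for every $F/k$, the image over $F$ of the degree-$n$ obstruction map of $E$ is the set of classes of cyclic algebras of degree $n$;
\item for every $F/k$, every cyclic $F$-algebra of degree $n$ is split by an $E_F$-torsor;
\item $E[m]\cong\Z/m\Z\times\mu_m$ and $j(E)\in k^{p^r}$.
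\end{enumerate}
\end{thmx}

In (2) there is no restriction on the period of the torsor. When $n$ is invertible in $k$, Theorem \ref{D} shows that the hypothesis of \cite[Theorem C]{AA} is necessary if its conclusion is to hold over all extensions. When $p$ divides $n$, it shows that a strictly weaker hypothesis is the right one. Particular curves whose torsors fail to split a cyclic algebra were found by Saltman \cite{Sal} for $n=3$ and in \cite[Theorem D]{MR} for odd $n$. We have not determined the condition at $p$ when $g\geq2$ and $k$ is imperfect.

Away from the characteristic, Theorems \ref{A} and \ref{B} come from decomposing a theta group into Heisenberg groups. This follows the line of O'Neil \cite{ON}, Clark and Sharif \cite{CS}, and, for principally polarized abelian varieties, Clark \cite{Cl2}. At the prime $p$ there is usually no such decomposition, and we do not look for a formula for $\Delta_\cL$. We instead solve the equation $\Delta_\cL(x)=\alpha$ by successive approximation, as in Hensel's lemma. This works over a field $\kappa(t_1,\dots,t_g)$ with $\kappa$ perfect, because there we can find a point $x$ at which the derivative of $\Delta_\cL$ is surjective modulo $p$. We then pass to arbitrary fields by using that characters of a Galois group are unchanged by Frobenius.

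\subsection*{Outline}
Section \ref{sec:prelim} recalls the relation between splitting by torsors and obstruction maps, and records some properties of these maps in flat cohomology. In Section \ref{sec:image} we compute their images one prime at a time. This proves Theorems \ref{A} and \ref{B} and the sufficiency of the conditions in Theorems \ref{C} and \ref{D}. In Section \ref{sec:ram} we prove that these conditions are necessary, by studying the ramification of a torsor which splits a generic sum of cyclic algebras.

\subsection*{Notation and Conventions}
\begin{itemize}
\item The base field $k$ has separable closure $k^s$, absolute Galois group $G_k$, and characteristic $p$. Statements about $p$-primary parts are to be ignored if $p=0$.
\item Cohomology is fppf cohomology. For a finite commutative group scheme $G$, we write $G^\vee$ for the Cartier dual and $G\{\ell\}$ for the $\ell$-primary part. Frobenius and Verschiebung are written $\Fr$ and $V$.
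\item For $\chi\in\HH^1(F,\Z/n\Z)$ and $b\in F^\times$, we write $(\chi,b)_n$ for the cyclic algebra of degree $n$. The Galois algebra defined by $\chi$ need not be a field. The Brauer class $(\chi,b)$ of this algebra depends only on $b$ and on the image of $\chi$ in $\HH^1(F,\Q/\Z)$, and we call it a \emph{cyclic class}.
\item $\Cyc(F;d_1,\dots,d_g)\subset\Br(F)$ is the set of classes of algebras $\bigotimes_i(\chi_i,b_i)_{d_i}$. It is stable under multiplication by integers, and it grows when the $d_i$ are replaced by multiples. A class lies in it if and only if, for each prime $\ell$, its $\ell$-primary component lies in the corresponding set for the $\ell$-parts of the $d_i$.
\item All sets of Brauer classes that we compare are stable under negation, so the sign conventions for connecting maps and cup products play no role.
\end{itemize}

\section{Polarized torsors and obstruction maps}\label{sec:prelim}

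In this section $A$ is an abelian variety over an arbitrary field $k$, and $F/k$ is a field extension. Most of the material is well known; see \cite{ON,MR} for elliptic curves and \cite{Cl2,Cl4} for abelian varieties and for flat cohomology.

\subsection{Polarized torsors}

\begin{definition}
A \emph{polarized torsor} over $F$ is a pair $(T,\lambda)$, where $T$ is an $A_F$-torsor and $\lambda\in\Pic_T(F)$ is a geometrically ample point of the Picard scheme of $T$.
\end{definition}

The algebra $\End\HH^0(T_{F^s},\lambda)$ descends canonically to a central simple $F$-algebra $B(T,\lambda)$. The rule $a\mapsto t_a^*\lambda-\lambda$ defines a polarization $\varphi_\lambda:A_F\to\Pic^0_T=\Pic^0_{A_F}$, whose kernel we denote by $A[\lambda]$. This group scheme has order $(\deg B(T,\lambda))^2$ and acts on $B(T,\lambda)$. Lifting the action locally to units of $B(T,\lambda)$ and taking commutators gives a nondegenerate alternating pairing $A[\lambda]\times A[\lambda]\to\Gm$, see \cite[\S\S16, 23]{Mum}.

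An ample line bundle $\cL$ on $A$ gives a polarized torsor $(A,\cL)$ over $k$. In this case the lifts form Mumford's theta group
\[1\to\Gm\to\Theta_\cL\to A[\cL]\to1,\]
and the \emph{obstruction map} is the connecting map $\Delta_\cL:\HH^1(F,A[\cL])\to\Br(F)$.

\begin{proposition}\label{prop:dictionary}
\leavevmode
\begin{enumerate}
\item A class $\alpha\in\Br(F)$ is split by an $A_F$-torsor $T$ if and only if $\alpha=[B(T,\lambda)]$ for some $\lambda$.
\item The image of $\Delta_\cL$ over $F$ is the set of classes $[B(T,\lambda)]$ with $\varphi_\lambda=\varphi_\cL$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Leray spectral sequence gives an exact sequence $\mathrm{Pic}(T)\to\Pic_T(F)\to\Br(F)\to\Br(T)$, and $\Br(T)$ injects into $\Br(F(T))$. The middle map sends an ample $\lambda$ to $\pm[B(T,\lambda)]$. Any $\lambda$ becomes ample after adding a large multiple of an ample line bundle on $T$, and this does not change its image. This proves (1).

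Twisting $(A,\cL)$ by $x\in\HH^1(F,A[\cL])$ gives a polarized torsor with $\varphi_\lambda=\varphi_\cL$. Its algebra is the twist of $\End\HH^0(A,\cL)$ by $x$, whose class is $\Delta_\cL(x)$. Conversely, suppose $\varphi_\lambda=\varphi_\cL$. Sending $t\in T$ to the pullback of $\lambda$ along $a\mapsto a+t$ defines a morphism from $T$ to the component $\cL+\Pic^0_{A_F}$, and this morphism is equivariant with respect to the isogeny $\varphi_\cL$. Its fiber over $\cL$ is therefore an $A[\cL]$-torsor, and $(T,\lambda)$ is the corresponding twist.
\end{proof}

If $A=E$ is an elliptic curve, then polarized torsors with $\deg\lambda=n\geq2$ are the degree-$n$ Severi--Brauer diagrams of \cite{MR}. Here $\varphi_\lambda$ depends only on $n$. So the image of $\Delta_\cL$ is the same for all $\cL$ of degree $n$, and we call it the image of the degree-$n$ obstruction map.

\subsection{Central extensions}

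Let $\Theta$ be any central extension of a finite commutative $k$-group scheme $G$ by $\Gm$. Write $e$ for its commutator pairing and $\Delta:\HH^1(F,G)\to\Br(F)$ for its connecting map. The map $\Delta$ is additive in $\Theta$ with respect to the Baer sum. If $\langle x,y\rangle\in\Br(F)$ denotes the cup product defined by $e$, taken with the appropriate sign, then we have Zarhin's formula
\begin{equation}\label{eq:quad}
\Delta(x+y)=\Delta(x)+\Delta(y)+\langle x,y\rangle;
\end{equation}
see \cite[\S2]{PR} for a proof on an arbitrary site. If $Nx=0$, then \eqref{eq:quad} gives $N^2\Delta(x)=0$. Distinct primary parts of $G$ are orthogonal. Hence, if $x=\sum x_\ell$ with $x_\ell\in\HH^1(F,G\{\ell\})$, then
\begin{equation}\label{eq:primary}
\Delta(x)=\sum_\ell\Delta(x_\ell)\quad\text{is the primary decomposition of }\Delta(x).
\end{equation}
If $e=1$, then $\Theta$ is commutative. It is then classified by an element $\sigma$ of $\Ext^1(G,\Gm)=\HH^1(k,G^\vee)$, and $\Delta(x)=\pm\sigma\cup x$.

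We will use the following facts about groups over a perfect field, see \cite[Chapter IV]{DG}. A commutative affine algebraic group $S$ is canonically the product $S^{\mathrm m}\times S^{\mathrm u}$ of a group of multiplicative type and a unipotent group. In particular, a commutative extension of a unipotent group by $\Gm$ splits. A smooth connected unipotent group is isomorphic as a variety to an affine space. In characteristic $p$, a finite commutative unipotent group $U$ is the product of an \'etale $p$-group and an iterated extension of copies of $\alpha_p$, so that $\HH^2(F,U)=0$ for every extension field $F$.

\begin{lemma}\label{lem:perfect}
Suppose that $k$ is perfect of characteristic $p>0$, and let $x\in\HH^1(F,G)$.
\begin{enumerate}
\item If $G$ is unipotent, then $\Delta(ax)=a^2\Delta(x)$ for all $a\in\Z$. If moreover $e^{p^j}=1$, then $p^j\Delta(x)=0$.
\item If $G$ is killed by $p^r$, then $p^r\Delta(x)=0$.
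\end{enumerate}
\end{lemma}

\begin{proof}
The pullback of $\Theta$ along $a:G\to G$ and its pushout along $a^2:\Gm\to\Gm$ have the same commutator pairing. Their Baer difference is commutative, so it splits when $G$ is unipotent. If $e^{p^j}=1$, then the pushout along $p^j$ splits for the same reason. This proves (1).

In (2), the pushout $\Theta'$ of $\Theta$ along $p^r$ is commutative, so it splits over $G^{\mathrm u}$. The pairing $e$ is trivial on $G^{\mathrm m}$, because $G^{\mathrm m}$ is connected and its dual is \'etale. Thus the restriction of $\Theta$ to $G^{\mathrm m}$ is an element of $\Ext^1(G^{\mathrm m},\Gm)$. This group is killed by $p^r$, so $\Theta'$ also splits over $G^{\mathrm m}$. Hence $\Theta'$ splits.
\end{proof}

\section{The image of the obstruction map}\label{sec:image}

Let $A$ be an abelian variety of dimension $g\geq1$ over $k$. By \eqref{eq:primary}, the image of $\Delta_\cL$ can be computed one prime at a time. We begin with the primes $\ell\neq p$, where the argument is short.

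\subsection{Primes different from the characteristic}

We say that $A$ has \emph{full level-$\ell^\infty$ structure} if $T_\ell A\cong\Z_\ell^{\,g}\oplus\Z_\ell(1)^g$. No compatibility with a polarization is required, and the condition is preserved by field extensions. The \emph{standard pairing} on $\Z/d\Z\times\mu_d$ is $((a,\zeta),(b,\xi))\mapsto\xi^a\zeta^{-b}$.

\begin{lemma}\label{lem:symplectic}
Suppose that $A$ has full level-$\ell^\infty$ structure, and let $(T,\lambda)$ be a polarized torsor over $F$. Then $A[\lambda]\{\ell\}$ is an orthogonal sum of $g$ groups $\Z/d_i\Z\times\mu_{d_i}$ with their standard pairings, where the $d_i\geq1$ are powers of $\ell$.
\end{lemma}

\begin{proof}
Let $\Lambda=T_\ell A$, let $\psi:\Lambda\times\Lambda\to\Z_\ell(1)$ be the Riemann form of $\varphi_\lambda$, and let $\Lambda^*\supset\Lambda$ be the dual lattice. Then $A[\lambda]\{\ell\}=\Lambda^*/\Lambda$, with the pairing induced by $\pm\psi$, see \cite[\S\S20, 23]{Mum}. It is enough to write $\Lambda$ as an orthogonal sum of $g$ submodules $\Z_\ell\oplus\Z_\ell(1)$. If the $\ell$-adic cyclotomic character of $F$ is trivial, this is the normal form of an alternating form over $\Z_\ell$. If it is nontrivial, then Galois equivariance forces both $\Z_\ell^{\,g}$ and $\Z_\ell(1)^g$ to be isotropic, and we put the pairing between them in Smith normal form.
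\end{proof}

\begin{lemma}\label{lem:heisenberg}
Let $G=\prod_{i=1}^g(\Z/d_i\Z\times\mu_{d_i})$, where the $d_i$ are invertible in $F$. Suppose that $G$ acts on a central simple $F$-algebra $B$, and that the commutator pairing is the orthogonal sum of the standard pairings. Then
\[B\cong(\chi_1,b_1)_{d_1}\otimes\dots\otimes(\chi_g,b_g)_{d_g}\otimes B^G\]
for some $\chi_i$ and $b_i$. The twists of $B$ by $\HH^1(F,G)$ are exactly the algebras of this shape, with the same last factor and arbitrary $\chi_i$ and $b_i$.
\end{lemma}

\begin{proof}
Over $F^s$, lift generators of the $i$th factor of $G$ to units $u_i,v_i$ with $u_i^{d_i}=v_i^{d_i}=1$. Their commutator is a primitive $d_i$th root of unity. So they generate a copy of $M_{d_i}(F^s)$, on which the $i$th factor acts by the usual cyclic permutation and diagonal matrices. These subalgebras are Galois stable and commute with each other. They descend to central simple subalgebras $B_i\subset B$ whose common centralizer is $B^G$, and so $B=\bigotimes B_i\otimes B^G$.

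The group $\Z/d\Z\times\mu_d$ is its own centralizer in $\mathbf{PGL}_d$. Hence $B_i$, with its action, is the twist of $M_{d_i}(F)$ by a class $(\chi_i,b_i)\in\HH^1(F,\Z/d_i\Z\times\mu_{d_i})$. This twist is the cyclic algebra $(\chi_i,b_i)_{d_i}$, see \cite[\S2.5]{GS}. Twisting once more adds an arbitrary class to $(\chi_i,b_i)$.
\end{proof}

\begin{proposition}\label{prop:tame}
Suppose that $A$ has full level-$\ell^\infty$ structure.
\begin{enumerate}
\item If $\alpha\in\Br(F)$ is split by an $A_F$-torsor, then its $\ell$-primary component is a sum of $g$ cyclic classes.
\item If $\cL$ is an ample line bundle on $A$, and if $d_1,\dots,d_g$ are given by Lemma \ref{lem:symplectic} for $(A,\cL)$, then $\Delta_\cL(\HH^1(F,A[\cL]\{\ell\}))=\Cyc(F;d_1,\dots,d_g)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:heisenberg} to $B=B(T,\lambda)$ and $G=A[\lambda]\{\ell\}$. Since $A[\lambda]$ has order $(\deg B)^2$, the degree of $B^G$ is prime to $\ell$. This gives (1). In (2) the algebra $B$ is split, hence so is $B^G$, and the claim follows from the description of the twists.
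\end{proof}

\subsection{Successive approximation}

In this subsection $\kappa$ is a perfect field of characteristic $p>0$. Our goal is the following.

\begin{theorem}\label{thm:onto}
Let $A$ be an abelian variety of dimension $g\geq1$ over $\kappa$, let $\cL$ be an ample line bundle on $A$, and let $r\geq1$. Put $G=A[\cL]\{p\}$. Assume one of the following:
\begin{enumerate}
\item $G=A[p^r]$ and $d=g$;
\item $\cL$ is symmetric, $G\supset A[p^r]$, and $d=\max(f,1)$, where $f$ is the $p$-rank of $A$.
\end{enumerate}
Then $\Delta_\cL(\HH^1(K,G))$ contains $\Br(K)[p^r]$ for $K=\kappa(t_1,\dots,t_d)$.
\end{theorem}

Recall that a finite group scheme $I$ has \emph{height one} if it is killed by Frobenius. Its coordinate ring is then a truncated polynomial ring, with $d=\dim\Lie I$ generators whose $p$th powers vanish.

The first lemma will compute the derivative of $\Delta_\cL$. It is a version of Hochschild's description \cite{Hoc} of algebras with a purely inseparable splitting field of exponent one. The use of logarithmic derivatives is modeled on \cite{AM}, and the group $Q$ below also appears in \cite{Flo}.

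\begin{lemma}\label{lem:cup}
Let $K$ be a field of characteristic $p$, let $I$ be a commutative $K$-group scheme of height one, and let $P=\Spec K'$ be an $I$-torsor with $K'$ a field. Then every class in $\Br(K)$ split by $K'$ has the form $[P]\cup h$ with $h\in\HH^1(K,I^\vee)$.
\end{lemma}

\begin{proof}
Let $d=\dim\Lie I$, and define $Q$ by the exact sequence
\begin{equation}\label{eq:Q}
1\to\Gm\to\mathrm{R}_{K'/K}\Gm\to Q\to1.
\end{equation}
The group $Q$ is smooth and connected of dimension $p^d-1$. Since $\HH^2(K,\mathrm{R}_{K'/K}\Gm)=\Br(K')$, the classes split by $K'$ form the image of $\HH^1(K,Q)$.

Let $Z\subset\Omega^1_{K'/K}$ be the $K$-space of closed forms. The $I$-invariant forms make up a space $Z_0$ of dimension $d$, and they are closed because $I$ is commutative. Over $\overline K$ the algebra $K'$ becomes $\overline K[z_1,\dots,z_d]/(z_1^p,\dots,z_d^p)$. By the K\"unneth formula, its de Rham complex has $\HH^0$ of dimension $1$ and $\HH^1$ of dimension $d$. Therefore $\dim Z=p^d-1+d$. Regarding $Z/Z_0$ as a vector group, we get a homomorphism
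\[\mathrm{dlog}:Q\to Z/Z_0\]
between smooth connected groups of the same dimension.

Let $R$ be a $K$-algebra and let $u$ be a unit on $P_R$. We claim that $\mathrm{dlog}\,u$ is invariant if and only if $I_R$ acts on $u$ through a character. One direction is clear. For the other, we may work fppf locally and assume that $P_R=I_R$ and $u(0)=1$. The function $u(a+b)u(a)^{-1}u(b)^{-1}$ then has zero differential with respect to $b$. By the computation of $\HH^0$ it is independent of $b$, and setting $b=0$ shows that it is $1$. This proves the claim.

Thus the kernel of $\mathrm{dlog}$ is $I^\vee$. It is finite, so $\mathrm{dlog}$ is faithfully flat. Since $\HH^1(K,Z/Z_0)=0$, the map $\HH^1(K,I^\vee)\to\HH^1(K,Q)$ is surjective. Finally, the restriction of \eqref{eq:Q} to $I^\vee$ is the group of invertible eigenfunctions on $P$. This is the extension which corresponds to $P$ under $\Ext^1(I^\vee,\Gm)=\HH^1(K,I)$, so its connecting map is $h\mapsto\pm[P]\cup h$.
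\end{proof}

The next lemma provides a starting point for the approximation.

\begin{lemma}\label{lem:start}
Let $G\to I$ be a surjection of finite commutative $\kappa$-group schemes, where $I$ has height one. Put $d=\dim\Lie I$ and $K=\kappa(t_1,\dots,t_d)$. Then there is a class $x\in\HH^1(K,G)$ whose induced $I$-torsor is isomorphic as a $K$-scheme to $\Spec K^{1/p}$. If $G$ is unipotent, then $x$ can be chosen to extend to $\mathbb{A}^d_\kappa$.
\end{lemma}

\begin{proof}
Following B\'egueri \cite{Beg}, embed $G$ in the smooth connected commutative affine group $S=\mathrm{R}_{G^\vee/\kappa}\Gm$. If $G$ is unipotent, replace $S$ by $S^{\mathrm u}$. Put $Y=S/G$ and $S'=S/\ker(G\to I)$. The isogeny $\pi:S'\to Y$ has kernel $I$, so the cokernel of $\Lie\pi$ has dimension $d$.

As a variety, $Y$ is the product of a torus and an affine space. Every torus is the quotient of a quasi-trivial torus by a subtorus, and a quasi-trivial torus is open in an affine space. Hence there is a smooth morphism from an open neighborhood of $0$ in an affine space to $Y$, taking $0$ to the identity. Restricting it to a suitable linear subspace, we get an open neighborhood $\Omega\subset\mathbb{A}^d_\kappa$ of $0$ and a morphism $\Omega\to Y$ whose differential at $0$ has image complementary to that of $\Lie\pi$. If $G$ is unipotent, we can take $\Omega=\mathbb{A}^d_\kappa$.

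Let $x$ be the generic fiber of the $G$-torsor $\Omega\times_YS$. The induced $I$-torsor $\Omega\times_YS'$ is homeomorphic to $\Omega$, and by transversality it is smooth over $\kappa$ at the point above $0$. Its generic fiber is therefore the spectrum of a field $K'$, of degree $p^d$ over $K$. Since $I$ has height one we have $K'^{\,p}\subset K$, and so $K'=K^{1/p}$.
\end{proof}

\begin{proposition}\label{prop:hensel}
Let $\Theta$ be a central extension of a finite commutative $\kappa$-group scheme $G$ by $\Gm$. Let $U\subset G$ be a unipotent subgroup killed by $p^r$, and put $H=p^{r-1}U$. Assume that $H^\vee$ has height one and that $e$ is trivial on $H\times U$.

Let $K/\kappa$ be a field extension and let $x\in\HH^1(K,G)$. Assume that $p^r\Delta(x)=0$, and that the torsor induced from $x$ by the homomorphism $G\to H^\vee$ given by $e$ is $\Spec K^{1/p}$. Then every $\alpha\in\Br(K)[p^r]$ has the form $\Delta(x+y)$ with $y\in\HH^1(K,U)$.
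\end{proposition}

\begin{proof}
Frobenius acts on $\Br(K)$ as multiplication by $p$, so $K^{1/p}$ splits $\Br(K)[p]$. By Lemma \ref{lem:cup}, every element of $\Br(K)[p]$ is $\langle x,h\rangle$ for some $h\in\HH^1(K,H)$. The kernel of $p^{r-1}:U\to H$ is unipotent, so this map is surjective on $\HH^1$. We conclude that
\begin{equation}\label{eq:derivative}
\text{every }\beta\in\Br(K)[p]\text{ equals }p^{r-1}\langle x,z\rangle\text{ for some }z\in\HH^1(K,U).
\end{equation}
On the other hand, $e^{p^{r-1}}$ is trivial on $U\times U$. Using Lemma \ref{lem:perfect}(1), we find
\begin{equation}\label{eq:error}
p^{r-1}\langle y,z\rangle=0\quad\text{and}\quad p^{r-1}\Delta(z)=0\qquad\text{for all }y,z\in\HH^1(K,U).
\end{equation}

We now construct $y_0,\dots,y_r\in\HH^1(K,U)$ with $p^{r-j}(\alpha-\Delta(x+y_j))=0$, starting from $y_0=0$. Given $y_j$ with $j<r$, the class $\beta=p^{r-j-1}(\alpha-\Delta(x+y_j))$ is killed by $p$. Choose $z$ as in \eqref{eq:derivative} and put $y_{j+1}=y_j+p^jz$. By \eqref{eq:quad} and Lemma \ref{lem:perfect}(1),
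\[\Delta(x+y_{j+1})-\Delta(x+y_j)=p^j\langle x,z\rangle+p^j\langle y_j,z\rangle+p^{2j}\Delta(z).\]
By \eqref{eq:error}, multiplying the right side by $p^{r-j-1}$ gives $\beta$. So $y_{j+1}$ has the required property, and we take $y=y_r$.
\end{proof}

Since $\kappa$ is perfect, an abelian variety $A/\kappa$ comes with isogenies $V^j:A\to A^{(p^{-j})}$ and $\Fr^j:A^{(p^{-j})}\to A$, whose composite in either order is $p^j$. The group $\ker V^j$ is unipotent of order $p^{gj}$, and its Cartier dual is killed by $\Fr^j$.

\begin{lemma}\label{lem:isotropic}
For $0\leq j\leq r$, the subgroups $\ker V^j$ and $\ker(p^{r-j}V^j)$ of $A[p^r]$ are orthogonal under every bilinear pairing $A[p^r]\times A[p^r]\to\Gm$.
\end{lemma}

\begin{proof}
The pairing gives a homomorphism $A[p^r]\to(\ker V^j)^\vee$. It commutes with Frobenius, so it vanishes on $\Fr^j(A^{(p^{-j})}[p^r])$. This subgroup is $\ker(p^{r-j}V^j)$, because $\Fr^j$ is an isogeny and $p^{r-j}V^j\Fr^j=p^r$.
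\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:onto}]
Let $H\subset\ker V$ be a subgroup of order $p^d$, and let $U$ be the unipotent factor of the inverse image of $H$ under $p^{r-1}:A\to A$. Then $U\subset A[p^r]\subset G$ and $p^{r-1}U=H$. The dual $H^\vee$ has height one, and $e$ is trivial on $H\times U$ by Lemma \ref{lem:isotropic} with $j=1$. The map $G\to H^\vee$ is surjective because $e$ is nondegenerate. By Proposition \ref{prop:hensel}, it remains to choose $H$, and a class $x$ as in Lemma \ref{lem:start}, in such a way that $p^r\Delta_\cL(x)=0$.

In case (1), take $H=\ker V$. Then every $x$ works, by Lemma \ref{lem:perfect}(2).

In case (2), suppose first that $f>0$. Let $H$ be the \'etale factor of $A[p]$. Then $H^\vee$ is of multiplicative type, so $G^{\mathrm m}\to H^\vee$ is already surjective and we may take $x\in\HH^1(K,G^{\mathrm m})$. Since $e$ is trivial on $G^{\mathrm m}$, formula \eqref{eq:quad} gives $\Delta_\cL(-x)=-\Delta_\cL(x)$. Since $\cL$ is symmetric, inversion on $A[\cL]$ lifts to an automorphism of $\Theta_\cL$ fixing $\Gm$, and so $\Delta_\cL(-x)=\Delta_\cL(x)$. The $p$-primary class $\Delta_\cL(x)$ is thus killed by $2$, and hence by $p$.

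Finally, suppose that $f=0$. Then $G$ is unipotent and we can take $H\cong\alpha_p$. Choose $x$ extending to $\mathbb{A}^1_\kappa$. Then $\Delta_\cL(x)$ is a $p$-primary class in $\Br(\mathbb{A}^1_\kappa)\subset\Br(K)$. As $\kappa$ is perfect, we have $\Br(\mathbb{A}^1_\kappa)=\Br(\kappa)$, see \cite[\S5.6]{CTS}, and this group has no $p$-torsion. So $\Delta_\cL(x)=0$.
\end{proof}

\subsection{Algebras of \texorpdfstring{$p$}{p}-power degree over arbitrary fields}

We use two theorems of Albert about a field $F$ of characteristic $p$.
\begin{enumerate}
\item[(A1)] Every $p$-primary class in $\Br(F)$ is cyclic \cite[Theorem 9.1.8]{GS}.
\item[(A2)] A class split by a field $F(b_1^{1/p^r},\dots,b_g^{1/p^r})$, with $b_i\in F^\times$, is a sum of $g$ classes of cyclic algebras of degree $p^r$ \cite[Chapter VII, Theorem 28]{Alb}.
\end{enumerate}

\begin{lemma}\label{lem:upper}
Let $A_0$ be an abelian variety of dimension $g$ over a field $F$ of characteristic $p$, and let $A=A_0^{(p^r)}$. Let $\cL$ be an ample line bundle on $A$ with $A[p^r]\subset A[\cL]$, and assume that $\Theta_\cL$ splits over the kernel of $V^r:A\to A_0$. Then $\Delta_\cL(\HH^1(F,A[p^r]))\subset\Cyc(F;p^r,\dots,p^r)$, with $g$ entries.
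\end{lemma}

\begin{proof}
There is an exact sequence $0\to\ker V^r\to A[p^r]\to\ker(\Fr^r:A_0\to A)\to0$. Let $x\in\HH^1(F,A[p^r])$, and let $\Spec R$ be the induced torsor under $\ker\Fr^r$. Then $R\otimes\overline F\cong\overline F[z_1,\dots,z_g]/(z_1^{p^r},\dots,z_g^{p^r})$. So the residue field $F'$ of $R$ satisfies $F'^{\,p^r}\subset F$ and $\dim_{F'}\Omega^1_{F'/F}\leq g$. It is therefore generated by $g$ elements whose $p^r$th powers lie in $F$. Over $F'$ the class $x$ comes from $\ker V^r$, so $F'$ splits $\Delta_\cL(x)$. Now apply (A2).
\end{proof}

\begin{theorem}\label{thm:wild}
Let $A$ be an abelian variety of dimension $g\geq1$ over a perfect field $k$ of characteristic $p>0$. Let $\cL$ be an ample line bundle on $A$, let $r\geq1$, and let $F/k$ be any field extension.
\begin{enumerate}
\item If $A[\cL]\{p\}=A[p^r]$, then $\Delta_\cL(\HH^1(F,A[p^r]))=\Cyc(F;p^r,\dots,p^r)$, with $g$ entries.
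\item If $\cL$ is symmetric and $A[p^r]\subset A[\cL]$, then $\Delta_\cL(\HH^1(F,A[\cL]\{p\}))\supset\Cyc(F;p^r)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $\ker V^r$ is unipotent, and it is isotropic by Lemma \ref{lem:isotropic} with $j=r$. So $\Theta_\cL$ splits over it, and Lemma \ref{lem:upper} gives the inclusion $\subset$ in (1).

Let $G$ and $d$ be as in the corresponding case of Theorem \ref{thm:onto}. We have to show that every sum $\alpha$ of $d$ classes of cyclic algebras of degree $p^r$ lies in $\Delta_\cL(\HH^1(F,G))$. We may assume that $F$ is infinite, since otherwise $\alpha=0$. For a Witt vector $w$ of length $r$, write $\chi_w$ for its Artin--Schreier--Witt character. Then $\chi_w=\chi_{\Fr w}$, and $\alpha=\sum_{i=1}^d(\chi_{a_i},b_i)$ for some $a_i\in W_r(F)$ and $b_i\in F^\times$.

Let $w_1,\dots,w_d$ be Witt vectors of length $r$ whose components are independent variables over $k$. Let $\kappa$ be the perfect closure of the field generated over $k$ by these components. By Theorem \ref{thm:onto} there is a class $x\in\HH^1(\kappa(t_1,\dots,t_d),G)$ with
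\[\Delta_\cL(x)=\sum_i(\chi_{w_i},t_i).\]
For $s$ large, both $x$ and this equality are defined over the subfield generated over $k$ by the $t_i$ and by the components of the vectors $v_i=\Fr^{-s}w_i$. This subfield is the function field of $W_r^d\times\Gm^d$, with coordinates $(v_i,t_i)$, and over it we have $\chi_{w_i}=\chi_{v_i}$. Spreading out, we get a dense open subset $\Omega\subset W_r^d\times\Gm^d$ and a $G$-torsor $\xi$ on $\Omega$ with $\Delta_\cL(\xi)=\sum_i(\chi_{v_i},t_i)$ in $\Br(\Omega)$.

The morphism from $(W_r^d\times\Gm^d)_F$ to itself given by
\[(u_i,c_i)_i\mapsto(a_i+\Fr u_i-u_i,\ b_ic_i^{p^r})_i\]
is surjective. The inverse image of $\Omega_F$ is thus a nonempty open subset of an affine space, and it has an $F$-point. The fiber of $\xi$ over the image of this point is a class in $\HH^1(F,G)$ with obstruction $\alpha$.
\end{proof}

\subsection{Splitting sums of cyclic algebras}

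We can now assemble the primary parts. The next theorem contains Theorem \ref{A} and the positive assertions of Theorem \ref{C}.

\begin{theorem}\label{thm:split}
Let $A$ be an abelian variety of dimension $g\geq1$ over a perfect field $k$, and let $F/k$ be any field extension.
\begin{enumerate}
\item Every $p$-primary class in $\Br(F)$ is split by an $A_F$-torsor.
\item Suppose that $A$ has full level-$\ell^\infty$ structure for all $\ell\neq p$, as is the case when $k$ is algebraically closed. Then a class $\alpha\in\Br(F)$ is split by an $A_F$-torsor if and only if it is a sum of $g$ cyclic classes.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a symmetric ample line bundle $\cM$ on $A$, and note that $A[n]\subset A[\cM^{\otimes n}]$. Part (1) follows from (A1) and Theorem \ref{thm:wild}(2), applied to $\cL=\cM^{\otimes p^r}$ with $r$ large.

If $\alpha$ is split by an $A_F$-torsor, then each of its primary components is a sum of $g$ cyclic classes, by Proposition \ref{prop:tame}(1) and (A1). Hence so is $\alpha$. Conversely, let $\alpha$ be a sum of $g$ cyclic classes. Choose $n$ with $\alpha\in\Cyc(F;n,\dots,n)$. By (A1), we can also arrange that the $p$-primary component of $\alpha$ lies in $\Cyc(F;p^r)$ for some $p^r$ dividing $n$. Let $\cL=\cM^{\otimes n}$. For each $\ell\neq p$, the integers $d_i$ of Lemma \ref{lem:symplectic} are divisible by the $\ell$-part of $n$. By Proposition \ref{prop:tame}(2) and Theorem \ref{thm:wild}(2), for every prime $\ell$ the $\ell$-primary component of $\alpha$ is $\Delta_\cL(x_\ell)$ for some $x_\ell\in\HH^1(F,A[\cL]\{\ell\})$. Then $\alpha=\Delta_\cL(\sum x_\ell)$ by \eqref{eq:primary}, and we conclude by Proposition \ref{prop:dictionary}.
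\end{proof}

Over an algebraically closed field, an ample line bundle $\cM$ defines a \emph{separable polarization of type} $(\delta_1,\dots,\delta_g)$ if $A[\cM]\cong\prod_i(\Z/\delta_i\Z)^2$, where $\delta_1\mid\dots\mid\delta_g$ are invertible in $k$.

\begin{theorem}\label{thm:degree}
Let $k$ be algebraically closed, let $\cM$ define a separable polarization of type $(\delta_1,\dots,\delta_g)$ on $A$, and let $n\geq1$. For every $F/k$, the image of $\Delta_{\cM^{\otimes n}}$ over $F$ is $\Cyc(F;n\delta_1,\dots,n\delta_g)$. Equivalently, the algebras $B(T,\lambda)$ with $\varphi_\lambda=n\varphi_\cM$ are, up to isomorphism, exactly the tensor products of $g$ cyclic algebras of degrees $n\delta_1,\dots,n\delta_g$.
\end{theorem}

\begin{proof}
Let $\cL=\cM^{\otimes n}$. For $\ell\neq p$, the integers $d_i$ of Lemma \ref{lem:symplectic} are the $\ell$-parts of the $n\delta_i$. Also $A[\cL]\{p\}=A[p^r]$, where $p^r$ is the $p$-part of $n$. The first claim now follows from Proposition \ref{prop:tame}(2), Theorem \ref{thm:wild}(1) and \eqref{eq:primary}. The second follows from Proposition \ref{prop:dictionary}(2), because all of the algebras in question have degree $n^g\delta_1\cdots\delta_g$.
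\end{proof}

\begin{remark}
Theorem B of \cite{MR} is phrased in terms of closed embeddings, and it extends in that form too. Let $E$ be an elliptic curve over an algebraically closed field $k$, and let $B$ be a central simple algebra of degree at least $3$ over any field $F/k$. Then some $E_F$-torsor embeds in $\mathrm{SB}(B)$ if and only if $[B]$ is cyclic. In degree at least $4$ this follows from Theorem \ref{thm:split}, since a genus one curve which splits a Severi--Brauer variety of dimension at least $3$ embeds in it \cite[Proposition 2.5]{MR}. In degree $3$ every algebra is cyclic by Wedderburn's theorem, and Theorem \ref{thm:degree} applies.
\end{remark}

For elliptic curves, the base field does not have to be perfect.

\begin{proposition}\label{prop:ellsuff}
Let $E$ be an elliptic curve over any field $k$, and let $n=mp^r$ be as in Theorem \ref{D}. Assume that $E[m]\cong\Z/m\Z\times\mu_m$ and $j(E)\in k^{p^r}$. Then for every $F/k$, the image of the degree-$n$ obstruction map is $\Cyc(F;n)$.
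\end{proposition}

\begin{proof}
Let $\cL$ have degree $n$. After rescaling the factor $\Z/m\Z$, the commutator pairing on $E[m]$ is the standard one. As in Proposition \ref{prop:tame}(2), Lemma \ref{lem:heisenberg} gives $\Delta_\cL(\HH^1(F,E[m]))=\Cyc(F;m)$. It remains to show, for $p>0$ and $r\geq1$, that
\begin{equation}\label{eq:ellp}
\Delta_\cL(\HH^1(F,E[p^r]))=\Cyc(F;p^r).
\end{equation}
By Proposition \ref{prop:dictionary}(2) and \eqref{eq:primary}, the left side does not depend on $\cL$, so we are free to change $\cL$ during the proof. We will use several times that pullback along the Frobenius of a field does not change finite \'etale schemes or Galois modules.

Choose $E_1/k$ with $j(E_1)^{p^r}=j(E)$. Then $E$ is the twist of $E_1^{(p^r)}$ by a torsor under its finite \'etale automorphism group. This torsor is the $p^r$-Frobenius pullback of an $\mathrm{Aut}(E_1)$-torsor, so $E\cong E_0^{(p^r)}$ for some $E_0/k$. Let $\cL_0$ be the pullback of a line bundle of degree $m$ along $V^r:E\to E_0$. The descent datum splits $\Theta_{\cL_0}$ over $\ker V^r$, and Lemma \ref{lem:upper} gives the inclusion $\subset$ in \eqref{eq:ellp}.

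Let $\Theta$ be the restriction of $\Theta_\cL$ to $E[p^r]$. We claim that, for a suitable $\cL$ and some power $q>1$ of $p$, there is an isomorphism $\Theta^{(q)}\cong\Theta$ which is the identity on $\Gm$.

If $E$ is ordinary, take $\cL=\cL_0$. Then $E[p^r]=\ker\Fr^r\times\ker V^r$, where the first factor is of multiplicative type and the second is \'etale. So $\Theta=\Theta'\rtimes\ker V^r$, where $\Theta'$ is the inverse image of $\ker\Fr^r$. The group $\Theta'$ is commutative, and hence of multiplicative type. Thus $\Theta$ and its subgroup $\Gm$ are determined by Galois modules and equivariant maps between them, and we can take $q=p$.

If $E$ is supersingular, take $\cL=\mathcal{O}(n\cdot0_E)$. The subfield $\mathbb{F}_q=\mathbb{F}_p(j(E))$ of $k$ is finite, and $E$ is the twist of a curve over $\mathbb{F}_q$ by a torsor under a finite \'etale $\mathbb{F}_q$-group. Hence $(E,\cL)^{(q)}\cong(E,\cL)$. This proves the claim.

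Now let $\chi\in\HH^1(F,\Z/p^r\Z)$ and $b\in F^\times$. We may assume that $F$ is infinite. Apply Theorem \ref{thm:onto}(1) over the perfect closure of $F$. It shows that, for some $s$, the class $(\chi,t)$ lies in the image of the connecting map of $\Theta$ over $F^{1/q^s}(t)$. Consider the isomorphism $F^{1/q^s}(t)\to F(t)$ which fixes $t$ and raises coefficients to the power $q^s$. It carries $\chi$ to $\chi$ and $\Theta$ to $\Theta^{(q^s)}\cong\Theta$. Therefore $(\chi,t)=\Delta_\cL(x)$ for some $x\in\HH^1(F(t),E[p^r])$. This equality spreads out to a dense open subset of the $t$-line, and we specialize it at $t=bc^{p^r}$ for a general $c\in F^\times$.
\end{proof}

\section{Ramification}\label{sec:ram}

In this section $k$ is an arbitrary field. We show that if torsors under $A$ split enough cyclic algebras, then $A$ carries a level structure. As in \cite[Example 3.13]{MR} and \cite{RS}, the algebras that we test against are defined over iterated Laurent series fields.

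We recall two standard facts about $F=K((t_1))\cdots((t_h))$; see \cite[Part I, \S7]{GMS} and \cite[Chapter 6]{GS}.
\begin{enumerate}
\item[(R1)] Let $M$ be a finite commutative $K$-group killed by an integer $N$ which is invertible in $K$. Then every class in $\HH^1(F,M)$ has the form $x_0+\sum_i\phi_i(t_i)$, with $x_0\in\HH^1(K,M)$ and $\phi_i\in\Hom_K(\mu_N,M)$. Here $\phi_i(t_i)$ denotes the image of the Kummer class of $t_i$.
\item[(R2)] If $\alpha_0\in\Br(K)$ and $\chi_i\in\HH^1(K,\Q/\Z)$ satisfy $\alpha_0+\sum_i(\chi_i,t_i)=0$ in $\Br(F)$, then $\alpha_0$ and all of the $\chi_i$ vanish.
\end{enumerate}
If $M$ is defined over $k$ and $K/k$ is regular, then the $\phi_i$ in (R1) are defined over $k$.

\subsection{Recovering the level structure}

Let $\Gamma=(\Z/n\Z)^g$ act on $\widetilde K=k(y_\gamma:\gamma\in\Gamma)$ by permuting the variables, and let $K=\widetilde K^\Gamma$. The projections of $\Gamma$ define the \emph{generic characters} $\chi_1,\dots,\chi_g\in\HH^1(K,\Z/n\Z)$. The extension $K/k$ is regular. The $\chi_i$ remain linearly independent over $\Z/n\Z$ after restriction to $Kk^s$, or to any regular extension of $K$.

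\begin{proposition}\label{prop:necessary}
Let $A/k$ be an abelian variety of dimension $g$, and let $n$ be a power of a prime $\ell\neq p$. Suppose that, for every $F/k$, every tensor product of $g$ cyclic $F$-algebras of degree $n$ is split by an $A_F$-torsor. Then:
\begin{enumerate}
\item $A$ has a subgroup isomorphic to $\mu_n^g$;
\item $A[n]$ is constant over $k(\mu_n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $F=K((t_1))\cdots((t_g))$, and let $T$ be an $A_F$-torsor splitting $\alpha=\sum_i(\chi_i,t_i)$. The $\ell$-primary component of $[T]\in\HH^1(F,A)$ comes from a class $x=x_0+\sum_i\phi_i(t_i)$ in $\HH^1(F,A[N])$, where $N$ is a power of $\ell$ and the $\phi_i:\mu_N\to A$ are defined over $k$. Let
\[\Lambda_0=\Big\{c\in\Z^g:\sum_ic_i\phi_i=0\Big\}.\]
Choose a lower triangular matrix $(c_{ij})$, with positive diagonal entries, whose columns form a basis of $\Lambda_0$. Let $K'$ be the function field of the $A_K$-torsor defined by $x_0$. The rule $t_i\mapsto\prod_{j\leq i}u_j^{c_{ij}}$ embeds $F$ in $F'=K'((u_1))\cdots((u_g))$.

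Over $F'$ we have $\sum_i\phi_i(t_i)=\sum_j(\sum_ic_{ij}\phi_i)(u_j)=0$, and $x_0$ vanishes in $\HH^1(F',A)$. So $T_{F'}$ has period prime to $\ell$, and therefore has a zero-cycle of degree prime to $\ell$. Since $\alpha$ vanishes in $\Br(T)$, it follows that
\[0=\alpha_{F'}=\sum_j\Big(\sum_ic_{ij}\chi_i,\ u_j\Big).\]
By (R2) and the independence of the $\chi_i$ over $K'$, we get $\Lambda_0\subset n\Z^g$. The image of $(\phi_i):\mu_N^g\to A$ is $(\Z^g/\Lambda_0)\otimes\mu_N$, so it contains $\mu_n^g$.

(2) We may replace $k$ by $k(\mu_n)$. Let $F=k((s_1))\cdots((s_{2g}))$, and let $\alpha$ be the sum of the symbols $(s_{2i-1},s_{2i})_n$ for $1\leq i\leq g$. Write $\alpha=[B(T,\lambda)]$. As before, the $\ell$-primary component of $[T]$ comes from a class $x_0+\sum_i\phi_i(s_i)$, with $\phi_i:\mu_N\to A$ defined over $k$. We may assume that $n\mid N$.

Extend scalars to $F'=k^s((s_1))\cdots((s_{2g}))$. Homomorphisms between abelian varieties over $k^s$ do not change under field extension, so $\varphi_\lambda=\varphi_\cL$ for a line bundle $\cL$ on $A_{k^s}$. Then $(T,\lambda)_{F'}$ is the twist of $(A,\cL)$ by a class $y\in\HH^1(F',A[\cL])$, and $\alpha_{F'}=\Delta_\cL(y_\ell)$ by \eqref{eq:primary}. The group $A(F')$ is $\ell$-divisible by Hensel's lemma, so the map
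\[\Hom(G_{F'},A[\ell^\infty](k^s))=\HH^1(F',A[\ell^\infty])\to\HH^1(F',A)\]
is injective. Hence $y_\ell=\sum_i\phi_i(s_i)$ as homomorphisms on $G_{F'}$. In particular, the $\phi_i$ take values in $A[\cL]$.

Let $\zeta\in k^s$ be a primitive $N$th root of unity such that $\zeta^{N/n}$ is the root used to define $\alpha$. Put $P_i=\phi_i(\zeta)$ and write $e(P_i,P_j)=\zeta^{a_{ij}}$. The extension $\phi_i^*\Theta_\cL$ is commutative, so it splits over $k^s$. Thus \eqref{eq:quad} gives
\[\alpha_{F'}=\pm\sum_{i<j}a_{ij}\,(s_i,s_j)_N.\]
The symbols on the right are linearly independent over $\Z/N\Z$, by repeated use of (R2). So $(a_{ij})$ is $\pm N/n$ times the standard symplectic matrix. Consequently, every relation $\sum c_iP_i=0$ has all of its coefficients divisible by $n$. The group generated by $P_1,\dots,P_{2g}$ therefore contains a copy of $(\Z/n\Z)^{2g}$, which must be $A[n](k^s)$. But $G_k$ acts on each $P_i$ through the cyclotomic character, which is trivial modulo $n$.
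\end{proof}

The following theorem completes the proof of Theorem \ref{C}.

\begin{theorem}\label{thm:converse}
Let $A$ be an abelian variety of dimension $g$ over any field $k$, and let $\ell\neq p$. Suppose that, for every $F/k$, every sum of $g$ cyclic classes of $\ell$-power order in $\Br(F)$ is split by an $A_F$-torsor. Then $A$ has full level-$\ell^\infty$ structure.
\end{theorem}

\begin{proof}
Let $\rho$ be the action of $G_k$ on $\Lambda=T_\ell A$, and let $\varepsilon$ be the cyclotomic character. By Proposition \ref{prop:necessary}(2), for every power $n$ of $\ell$,
\begin{equation}\label{eq:congruence}
\varepsilon(\gamma)\equiv1\pmod n\quad\text{implies}\quad\rho(\gamma)\equiv1\pmod n.
\end{equation}
In particular, $\rho$ factors through $\varepsilon$ and has abelian image. If $\varepsilon$ is trivial we are done, so suppose that $\varepsilon(\gamma)\neq1$ for some $\gamma$.

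By Proposition \ref{prop:necessary}(1), the sets of embeddings $\mu_n^g\to A$ form an inverse system of nonempty finite sets. An element of the limit gives a saturated submodule $\Lambda_1\cong\Z_\ell(1)^g$ of $\Lambda$. Since $\varepsilon\neq1$, this submodule is isotropic for the Riemann form of any polarization, and so it is its own orthogonal complement. Hence $\Lambda/\Lambda_1$ embeds in $\Hom(\Lambda_1,\Z_\ell(1))$, and $G_k$ acts trivially on it. By \eqref{eq:congruence}, the operator
\[\frac{\rho(\gamma)-1}{\varepsilon(\gamma)-1}\]
preserves $\Lambda$. It commutes with $G_k$, takes values in $\Lambda_1$, and is the identity on $\Lambda_1$. Thus $\Lambda\cong\Lambda_1\oplus\Lambda/\Lambda_1$.
\end{proof}

\subsection{Elliptic curves}

We now take $g=1$, so that $\widetilde K/K$ is cyclic of degree $n$ with character $\chi$. The integer $n$ may be divisible by $p$.

\begin{lemma}\label{lem:norm}
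If $q\in k^\times$ is a norm from $\widetilde K$ to $K$, then $q\in k^{\times n}$.
\end{lemma}

\begin{proof}
Choose one irreducible polynomial $\pi\in k[y_\gamma:\gamma\in\Gamma]$ for each $\Gamma$-orbit of primes of height one. Any $f\in\widetilde K^\times$ is a constant $c\in k^\times$ times a product of powers of conjugates of these polynomials. So its norm has the form $c^n\prod_\pi\mathrm{N}(\pi)^{a_\pi}$. The polynomials $\mathrm{N}(\pi)$ are nonconstant and pairwise coprime. If the norm of $f$ is constant, then all $a_\pi$ vanish and the norm is $c^n$.
\end{proof}

\begin{theorem}\label{thm:elliptic}
Let $E$ be an elliptic curve over any field $k$ and let $n\geq2$. Then conditions (1), (2) and (3) of Theorem \ref{D} are equivalent.
\end{theorem}

\begin{proof}
Proposition \ref{prop:ellsuff} shows that (3) implies (1), and (1) implies (2) by Proposition \ref{prop:dictionary}. Assume (2). It remains true when $n$ is replaced by a divisor, and (3) can be checked one prime at a time. So we may assume that $n$ is a power of a prime $\ell$. If $\ell=p$ we may also assume that $k=k^s$, since (2) is preserved by field extensions and $k\cap(k^s)^{p^r}=k^{p^r}$.

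Let $F=K((t))$ and $\alpha=(\chi,t)$. This class has order $n$. By Proposition \ref{prop:dictionary} and \eqref{eq:primary}, there are a line bundle $\cL$ on $E$ and a class $x\in\HH^1(F,E[N])$ with $\alpha=\Delta_\cL(x)$, where $N$ is the $\ell$-part of $\deg\cL$. The index of $\alpha$ divides $\deg\cL$, so $n\mid N$.

\emph{Suppose that $\ell\neq p$.} Write $x=x_0+\phi(t)$, with $\phi:\mu_N\to E[N]$ defined over $k$. The extension $\phi^*\Theta_\cL$ is commutative, so $\Delta_\cL(\phi(t))=(\sigma,t)$ for some $\sigma\in\HH^1(k,\Z/N\Z)$. Also $\langle x_0,\phi(t)\rangle=(\psi_*x_0,t)$, where $\psi:E[N]\to\Z/N\Z$ is, up to sign, the transpose of $\phi$. By \eqref{eq:quad} and (R2),
\[\chi=\psi_*x_0+\sigma\quad\text{in }\HH^1(K,\Q/\Z).\]
Let $d$ be the order of the image of $\psi$. Over $Kk^s$ the character $\sigma$ vanishes and $\chi$ still has order $n$, so $n\mid d$. The map $\psi$ factors through $E[N]/dE[N]\cong E[d]$. Using the Weil pairing to identify the kernel, we get an exact sequence
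\begin{equation}\label{eq:extension}
0\to\mu_d\to E[d]\to\Z/d\Z\to0
\end{equation}
over $k$. Let $q\in k^\times$ represent its class in $\HH^1(k,\mu_d)$. The character $\chi-\sigma$ lifts to $\HH^1(K,E[d])$, so $(\chi-\sigma,q)=0$ in $\Br(K)$. Over $\widetilde K$ this reads $(\sigma,q)=0$. Since $\Br(k)$ injects into $\Br(\widetilde K)$, we get $(\sigma,q)=0$ over $k$, and hence $(\chi,q)=0$ over $K$. By Lemma \ref{lem:norm}, $q$ is an $n$th power. So the reduction of \eqref{eq:extension} modulo $n$ splits, and $E[n]\cong\Z/n\Z\times\mu_n$.

\emph{Suppose that $n=p^r$.} If $E$ is supersingular, then $j(E)$ lies in a finite subfield of $k$ and there is nothing to prove. Assume that $E$ is ordinary. Since $k=k^s$, the connected-\'etale sequence of $E[N]$ has the form \eqref{eq:extension} with $d=N$, and $\Theta_\cL$ splits over $\mu_N$. Again let $q\in k^\times$ represent the class of this sequence. Let $\theta\in\HH^1(F,\Z/N\Z)$ be the image of $x$, and let $F_\theta/F$ be the cyclic field extension that it defines. Then $(\theta,q)=0$, so $q$ is a norm from $F_\theta$. Over $F_\theta$ the class $x$ comes from $\mu_N$, so $F_\theta$ splits $\alpha$. Norms from finite splitting fields are reduced norms, and hence $q$ is a reduced norm of $(\chi,t)_n$.

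The algebra $(\chi,t)_n$ is a ring of twisted Laurent series over $\widetilde K$, in a variable $z$ with $z^n=t$. The reduced norm of a series with leading term $az^i$ has leading term $\mathrm{N}_{\widetilde K/K}(a)((-1)^{n-1}t)^i$. Therefore $q$ is a norm from $\widetilde K$, and $q\in k^{\times n}$ by Lemma \ref{lem:norm}. As before, it follows that $E[n]\cong\Z/n\Z\times\mu_n$. Let $E_0$ be the quotient of $E$ by the \'etale factor. The dual isogeny $E_0\to E$ is purely inseparable of degree $p^r$, so $j(E)=j(E_0)^{p^r}$.
\end{proof}

\begin{example}
In Theorem \ref{A}, one cannot replace ``algebraically closed'' by ``separably closed''. Let $k$ be the separable closure of $\mathbb{F}_p(u)$ and let $j(E)=u$. All of the prime-to-$p$ torsion of $E$ is rational. Nevertheless, by Theorem \ref{thm:elliptic}, there is a cyclic algebra of degree $p$ over an extension $F/k$ which no $E_F$-torsor splits.
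\end{example}

\begin{example}
Let $A$ be an abelian variety of dimension $g$ over $\mathbb{R}$. Complex conjugation acts on $T_\ell A$ with eigenvalues $1$ and $-1$, each of multiplicity $g$. So $A$ has full level-$\ell^\infty$ structure for every odd $\ell$, and it has full level-$2^\infty$ structure exactly when conjugation is trivial modulo $2$. By Theorem \ref{C}, the conclusion of Theorem \ref{A} holds for all $F/\mathbb{R}$ if and only if all of the $2$-torsion points of $A$ are real.
\end{example}

\end{document}
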